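\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Inn}{\operatorname{Inn}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\hyp}{\mathfrak{hyp}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}

\begin{document}

\title{Fusion systems on $3$-groups of rank at most three}
\author{Claude}
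\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a reduced fusion system on a $3$-group of rank at most three is
supported on a group of maximal class or on a wreath product
$C_{3^k}\wr C_3$, and so complete the classification of these systems.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{rank} of a finite $p$-group $S$ is the largest dimension of an
elementary abelian subgroup of $S$. Its \emph{sectional rank} is the largest
value of $d(P)$ for $P\le S$, where $d(P)$ is the minimal number of generators
of $P$. The rank is at most the sectional rank and can be smaller, as
$3^{1+4}_+$ shows. The maximal class $3$-groups have rank two, except for
$C_3\wr C_3$, and the saturated fusion systems on them are known. In this
article we drop the assumption of maximal class and allow the rank to be three.
Groups of maximal class are understood to have order at least $3^3$.

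A saturated fusion system $\F$ on $S$ is \emph{reduced} if $O_p(\F)=1$ and
$\F=O^p(\F)=O^{p'}(\F)$, and is \emph{exotic} if it is not the $p$-fusion
system of a finite group. The subsystem $O^p(\F)$ is supported on the
hyperfocal subgroup $\hyp(\F)$. We prove the following theorem.

\begin{Thm}\label{Main}
Let $\F$ be a saturated fusion system with $O_3(\F)=1$ on a non-trivial
$3$-group $S$ of rank at most $3$. Then $S$ has sectional rank at most $3$ and
one of the following holds:
\begin{enumerate}
\item[(i)] $\hyp(\F)$ has maximal class and $S/\hyp(\F)$ has a cyclic subgroup
of index at most $3$; or
\item[(ii)] $S\cong C_{3^k}\wr C_3$ with $k\ge 2$, and $\F$ is isomorphic to
the $3$-fusion system of $\SL_4(q)$ or of $\Sp_6(q)$, where $q$ is any prime
power with $v_3(q-1)=k$.
\end{enumerate}
In particular, if $\F=O^3(\F)$, then either $S$ has maximal class or
\textup{(ii)} holds.
\end{Thm}

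Thus every reduced exotic fusion system on a $3$-group of rank at most $3$ is
supported on a group of maximal class. When the sectional rank is at most $3$,
no assumption on $O_3(\F)$ is needed.

\begin{Thm}\label{General}
Let $\F$ be a saturated fusion system on a $3$-group $S$ of sectional rank at
most $3$, and assume that there are at least two $\F$-essential subgroups. Then
either $\F$ is as in Theorem~\ref{Main}\textup{(ii)}, or there is a subgroup
$Z_0\le Z(S)$, normal in $\F$, such that $|\Aut_\F(Z_0)|\le 2$, the group
$T=\hyp(C_\F(Z_0))$ has maximal class, and $S/T$ has a cyclic subgroup of index
at most $3$.
\end{Thm}

The systems with at most one essential subgroup are constrained. In
Theorem~\ref{Main}(i) the index of $\hyp(\F)$ is unbounded: extending
$\PGL_3(4^{3^a})$ by a field automorphism of order $3^a$ gives
$S/\hyp(\F)\cong C_3\times C_{3^a}$. In case (i) the theorem places $O^3(\F)$
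on a known list, but we do not enumerate the extensions $\F$ of each member of
that list.

The list in question is due to Ruiz and Viruel \cite{RV}, D\'{\i}az, Ruiz and
Viruel \cite{DRV}, and Parker and Semeraro \cite{PS}; see \cite{PSalg} for
$C_3\wr C_3$ and \cite[Appendix B]{GP} for a summary. Grazian and Parker
\cite{GP} extended this work to maximal class $p$-groups for all primes. The
result closest to ours is that of Grazian \cite{Gr3}. She studied essential
subgroups in groups of sectional rank $3$ for all odd $p$, and classified the
systems with $O_p(\F)=1$ on these groups when $p\ge5$. For $p=2$ the reduced
systems are known up to sectional rank $4$ \cite{Ol}. Theorem~\ref{Main}
settles the reduced systems for the remaining prime, and it does so under the
weaker hypothesis on the rank. The systems with $O_3(\F)=1$ and $O^3(\F)=\F$ on
groups of order at most $3^7$ were found by computer in \cite{PSalg}. The
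examples in (ii) are well known, and simple systems on groups of this shape are
treated by Oliver and Ruiz \cite{OR}; what is new is that nothing else occurs.

The idea in Section~\ref{s:small} of lifting automorphisms through a tower of
normalizers comes from Grazian's work on pearls \cite{Gr}. Our small essential
subgroups are central products of a group shaped like a pearl with a cyclic
group, and they do not force $S$ to have maximal class. We follow
\cite{PS,GP} in tracking the eigenvalues of $3'$-automorphisms along a central
series. Neither the classification of finite simple groups nor a computer is
used.

Our reference for fusion systems is \cite{AKO}. Maps act on the right, and
standard facts on coprime action are used without comment. Throughout, $\F$ is
a saturated fusion system on a $3$-group $S$ of rank at most $3$, and
essential means $\F$-essential.

\section{Essential subgroups of sectional rank at most three}\label{s:ess}

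We need the following known results.

\begin{Lem}\label{known}
Let $P$ be a finite $3$-group.
\begin{enumerate}
\item[(i)] $P$ has a subgroup of exponent at most $3$ and order $3^{d(P)}$
\cite{La}.
\item[(ii)] If $A$ is maximal among the normal elementary abelian subgroups of
$P$, then $A=\Omega_1(C_P(A))$ \cite[III.12.1]{Hu}.
\item[(iii)] If $\Omega_1(P)\le Z(P)$, then $P/\Omega_1(P)$ has the same
property \cite{Bu}, \cite[Theorem B]{GW}. Hence cubing embeds
$\Omega_{i+1}(P)/\Omega_i(P)$ in $\Omega_i(P)/\Omega_{i-1}(P)$ for $i\ge1$.
\item[(iv)] A $3'$-automorphism of $P$ which centralizes a self-centralizing
subgroup, or a maximal elementary abelian subgroup, is trivial
\cite[5.3.4, 5.3.10]{Go}.
\item[(v)] If $|P|\ge27$ and $|C_P(x)|=9$ for some $x\in P$, then $P$ has
maximal class \cite[III.14.23]{Hu}.\qed
\end{enumerate}
\end{Lem}

For an essential subgroup $E$ put $L_E=O^{3'}(\Aut_\F(E))$ and
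$\ov L_E=L_E/\Inn(E)$. This quotient has a strongly $3$-embedded subgroup, so
$O_3(L_E)=\Inn(E)$. Hence $\ov L_E$ is faithful on $E/\Phi(E)$, and an element
of $N_S(E)$ which centralizes all factors of an $L_E$-invariant series of $E$
lies in $E$. Elements of $N_{\Aut_\F(E)}(\Aut_S(E))$ extend to $N_S(E)$. So the
Frattini argument and induction give Alperin's theorem
\cite[Theorem I.3.5]{AKO} in the following form: \emph{every morphism in $\F$
is a composite of restrictions of elements of $\Aut_\F(S)$ and of the groups
$L_E$.} In particular, an $\Aut_\F(S)$-invariant subgroup is normal in $\F$ if
it is an $L_E$-invariant subgroup of every essential subgroup $E$.

The next lemma is also known; compare \cite[Section 1]{Gr} and \cite{He}.

\begin{Lem}\label{linear}
Let $X\le\GL(U)$, where $U$ is a finite $\mathbb F_3$-space. Assume that $X$ is
generated by $3$-elements and has a strongly $3$-embedded subgroup $H$.
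\begin{enumerate}
\item[(i)] If $\dim U\le3$, then either $X\cong\Alt(4)$ or $13{:}3$ and $U$ is
irreducible of dimension $3$, or $X\cong \SL_2(3)$ and $U$ is the direct sum of
a natural module and $C_U(X)$.
\item[(ii)] If $X$ contains a transvection of order $3$, then the second
alternative of \textup{(i)} holds, whatever the dimension of $U$.
\end{enumerate}
\end{Lem}

\begin{proof}
The maximal subgroups of $\SL_3(3)$ are the parabolic subgroups, $\Sym(4)$ and
$13{:}3$. If $X$ lies in a parabolic subgroup, then $O_3(X)=1$ gives
$X\cong\SL_2(3)$, and its central involution splits $U$. This proves (i).

Let $w\in H$ be a transvection of order $3$, take $g\in X\setminus H$, and put
$X_0=\gen{w,w^g}$. For any conjugate $w'$ of $w$, the group $X_1=\gen{X_0,w'}$
has the strongly $3$-embedded subgroup $X_1\cap H$. So $O_3(X_1)=1$ and $X_1$
is faithful on $[U,X_1]$, which has dimension at most $3$. Taking $w'=w$ gives
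$X_0\cong\SL_2(3)$, and then (i) gives $X_1=X_0$ for all $w'$. Thus
$X_0\trianglelefteq X$. As $C_X(X_0)\le H\cap H^g$ is a $3'$-group and
$|\Aut(X_0)|_3=3$, we get $X=X_0$.
\end{proof}

We fix some notation for an essential subgroup $E$ such that $\ov L_E$ is one
of the three groups in Lemma~\ref{linear}(i). Put $N=N_S(E)$. Then $|N:E|=3$,
so every $\F$-conjugate of $E$ is essential. Let $G$ be the preimage of $L_E$
in a model for $N_\F(E)$ \cite[Theorem I.4.9]{AKO}, let $Q$ be a Hall
$3'$-subgroup of $G$, and set
$$C=C_E(Q),\qquad D=N_N(Q).$$
Then $N=ED$ by the Frattini argument, and $D\cap E=C$. If
$\ov L_E\cong\SL_2(3)$, let $t$ be the involution in $Q\cong Q_8$ and set
$R=[E,t]$. In this case $t$ normalizes $N$ and centralizes $N/E$, and $R$ is
$\Aut_\F(E)$-invariant. We write $Q_E$, $t_E$, $R_E$ and so on when several
essential subgroups are involved.

Let $\OO=\mathbb Z_3[\omega]$, where $\mathbb Z_3$ is the ring of $3$-adic
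integers and $\omega^2+\omega+1=0$. Put $\pi=\omega-1$, so that
$3\OO=\pi^2\OO$. A \emph{scalar} is an element of $\mathbb Z_3$.

\begin{Lem}\label{sections}
Suppose that $\ov L_E\cong\SL_2(3)$. Let $P$ be a $QD$-invariant section of $E$
such that $P/\Phi(P)$ has order $9$ and is inverted by $t$.
\begin{enumerate}
\item[(i)] If $P$ is abelian, then $P$ can be identified with some
$\OO/3^a\OO$ so that $C$ acts by scalars and each element of $D\setminus C$
acts as $\lambda\omega^{\pm1}$ for a scalar $\lambda\equiv1\pmod 3$.
\item[(ii)] If $|P:P'|=9$, then $\gamma_3(P)=1$.
\end{enumerate}
\end{Lem}

\begin{proof}
The group $QD$ induces $\SL_2(3)$ on $P/\Phi(P)$, with $Q$ absolutely
irreducible. So in (i), $P$ is homocyclic and $Q$ spans $\End(P)$. An element
$y\in D\setminus C$ cyclically permutes a standard set of generators $i,j,k$ of
$Q$. The endomorphism $\omega=-(1+i+j+k)/2$ satisfies $\omega^2+\omega+1=0$
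and also permutes them cyclically. Hence one of $y\omega^{\pm1}$ commutes with
$Q$ and is a scalar. This proves (i).

Suppose (ii) fails. We may assume $\gamma_4(P)=1$. Then $P'/\gamma_3(P)$ is a
trivial module of order $3$, the modules $\gamma_3(P)$ and $P/P'$ are
isomorphic, and $P'=\gamma_3(P)\times C_{P'}(t)$ is elementary abelian. For
$g,h\in P$ we therefore have
\begin{equation}\label{cube}
(gh)^3=g^3h^3[h,g,g][h,g,h]^2 .
\end{equation}
Cubing induces a module homomorphism $P/P'\to P'/\gamma_3(P)$, which must be
trivial. So by \eqref{cube} it induces an $\SL_2(3)$-equivariant function
$P/P'\to\gamma_3(P)$. An equivariant function from the natural module to itself
sends each vector to a multiple of itself, as we see from its stabilizer. By
transitivity it is linear. Thus $[h,g,g][h,g,h]^2=1$ for all $g,h$. This is
false when $g$ and $h$ generate $P$.
\end{proof}

For the rest of this section $E$ is an essential subgroup of sectional rank at
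most $3$. We say $E$ has \emph{type I} if $\ov L_E\cong\Alt(4)$ or $13{:}3$,
and \emph{type II} if $\ov L_E\cong\SL_2(3)$. The irreducible
$\mathbb F_3\ov L_E$-modules have dimension at most $3$, and those of dimension
$1$ are trivial. Those of dimension $3$ have irreducible exterior square, and
an element of order $3$ acts on them with one Jordan block.

\begin{Lem}\label{chief}
If $E$ has type II, then every $G$-chief factor of $E$ is trivial or natural.
If $E$ has type I, then the subgroups $\mho^i(E)$ form the unique $G$-chief
series of $E$. Its factors have order $27$, cubing induces isomorphisms between
them, and its last non-trivial term is $\Omega_1(E)\le Z(E)$.
\end{Lem}

\begin{proof}
Let $X_1>X_2>X_3$ be consecutive terms of a $G$-chief series of $E$.
Commutation and cubing give module homomorphisms from $\bigwedge^2(X_1/X_2)$ and
from $X_1/X_2$ to $X_2/X_3$. If exactly one of the two factors has dimension
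$3$, both maps vanish and $X_1/X_3$ is elementary abelian of rank at least $4$.
So either all the factors have dimension $3$ or none does. In the first case
the cubing map is non-zero, since otherwise $\gen g X_2/X_3$ is elementary
abelian of rank $4$ for $g\in X_1\setminus X_2$. It is therefore bijective, and
the lemma follows.
\end{proof}

Let $E$ have type II. By Lemma~\ref{chief}, $C=C_E(t)$ and $E=RC$. Put $R_0=R$
and $R_{i+1}=[\Phi(R_i),t]$, and let $m$ be largest with $R_m\ne1$. For
$i\le m$ the $Q$-module $R_i/\Phi(R_i)$ is inverted by $t$, so it has even
dimension, which must be $2$. We call $E$ \emph{small} if it has type II and
$m=0$. All other essential subgroups of sectional rank at most $3$ are
\emph{large}.

\begin{Lem}\label{typeII}
Let $E$ have type II.
\begin{enumerate}
\item[(i)] If $E$ is small, then $R\cong 3^2$ or $3^{1+2}_+$, $C$ is abelian,
$[R,C]=1$, $R\cap C=R'$ and $C/R'$ is cyclic.
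\item[(ii)] If $E$ is large, then $C$ is cyclic,
$R/R'\mho^2(R)\cong\OO/9\OO$, $R_m\cong3^2$ and
$\Omega_1(E)=R_m\times\Omega_1(C)$.
\end{enumerate}
\end{Lem}

\begin{proof}
As $t$ centralizes $\Phi(R_m)$, so does $R_m=[R_m,t]$. Since $t$ inverts
$R_m/R_m'$, we have $\Phi(R_m)=R_m'=R_m\cap C$. The cubing map
$R_m/R_m'\to R_m'$ commutes with $t$ and so is trivial. Hence $R_m\cong3^2$ or
$3^{1+2}_+$. Now $[R_m,C]\le R_m'\le C$, so the three subgroups lemma applied
to $R_m$, $C$ and $\gen t$ gives $[R_m,C]=1$. As
$R_mC/R_m'=R_m/R_m'\times C/R_m'$ is $3$-generated, $C/R_m'$ is cyclic and $C$
is abelian. This proves (i).

Let $m\ge1$ and $P=R_{m-1}$, and suppose $R_m$ is extraspecial. Then
$\Phi(P)=R_mC_1$, where $C_1=C\cap\Phi(P)=Z(\Phi(P))$. The group $P=[P,t]$
centralizes $C_1$, and it centralizes the irreducible $Q$-module $\Phi(P)/C_1$.
So $\Phi(P)\le Z_2(P)$. Thus $P'$ centralizes $\Phi(P)$, and
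$[g^3,a]=[g,a^3]=1$ for $g\in P$ and $a\in\Phi(P)$. This makes $\Phi(P)$
abelian, a contradiction. Hence $R_m\cong3^2$ and $C$ is cyclic.

Let $i<m$. If $|R_i:R_i'|=9$, then Lemma~\ref{sections}(ii) shows that $t$
centralizes $\Phi(R_i)$, which is false. So
$R_i/R_i'\mho^2(R_i)\cong\OO/9\OO$, and $R_iC/R_i'\mho^2(R_i)$ is a split
extension of this module by an image of $C$ acting by scalars. There
$(cr)^3=c^3r^3$ for $c\in C$ and $r\in R_i$. Consequently all elements of order
$3$ in $R_iC$ lie in $\Phi(R_i)C=R_{i+1}C$. By induction
$\Omega_1(E)\le R_m\times C$.
\end{proof}

\begin{Lem}\label{noquot}
A large essential subgroup $E$ has no quotient of class exactly $3$ which has
exponent at most $9$ and a derived subgroup of exponent $3$.
\end{Lem}

\begin{proof}
In type I we have $\gamma_3(E)\le\mho^2(E)$. In type II we work modulo
$\gamma_4(E)\mho^2(E)\mho^1(E')$, keeping the same notation. Cubes are central,
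since $[g^3,h]=[g,h]^3[g,h,g]^3=1$. Suppose $\gamma_3(R)\ne1$. Then
$\gamma_3(R)$ is a natural module, and $R/R'$ has exponent $9$ by
Lemma~\ref{sections}(ii). So $\mho^1(R)\gamma_3(R)$ is elementary abelian of
order at least $3^4$, a contradiction. Hence $|R'|\le3$ and $R'\le Z(E)$. As
$E/R$ is cyclic, $E'=[E,R]\le R'\mho^1(R)\le Z(E)$.
\end{proof}

\begin{Prop}\label{large}
Let $E$ be a large essential subgroup. Then $|S:E|=3$, $S$ has class at least
$3$, and $E$ is the only large essential subgroup. If $E$ has type I, or has
type II with $R$ abelian, then $S$ has sectional rank at most $3$.
\end{Prop}

\begin{proof}
Let $M\ne E$ be a maximal subgroup of $N$. We show that $M$ is not isomorphic
to any large essential subgroup. Then $E$ is characteristic in $N$, so $N=S$,
and uniqueness follows too.

Suppose $E$ has type I and put $W=\Omega_1(E)$. Elements of $N\setminus E$ act
on $W$ with one Jordan block, so $N$ has class at least $3$. If $E=W$, then $M$
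is non-abelian of order $27$, which a large essential subgroup never is.
Otherwise $W\le\Phi(N)\le M$ and $[\Omega_1(M),M,M]\ne1$. By Lemmas~\ref{chief}
and \ref{typeII}(ii), this does not happen in a large essential subgroup.

Suppose $E$ has type II. By Lemmas~\ref{sections}(i) and \ref{typeII}(ii),
$N=RD$ has a quotient $\ov N=\ov R\rtimes\ov D$, where $\ov R=\OO/9\OO$ and
$\ov D$ lies in the group of units $\gen\omega\times\gen4$. This quotient has
exponent $9$ and class $4$. The image $\ov M$ of $M$ contains
$\ov N{}'=\pi\ov R$ and an element acting as $\lambda\omega^{\pm1}$. Hence
$\ov M{}'=\pi^i\ov R$ with $i\in\{1,2\}$, and
$\gamma_3(\ov M)=\pi^{i+1}\ov R>\gamma_4(\ov M)=3\ov M{}'$. Now apply
Lemma~\ref{noquot} to the quotient $\ov M/\gamma_4(\ov M)$.

It remains to bound the sectional rank. In type I, a subgroup of $S$ of
exponent $3$ and order $3^4$ would have the form $W\gen g$ with $g\notin E$.
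But such a group is $C_3\wr C_3$, so Lemma~\ref{known}(i) applies. In type II
with $R$ abelian, $R$ is a cyclic $\OO$-module and $S/R\cong D$ is metacyclic.
If $P\le S$ and $P\not\le E$, then $P\cap R$ is an $\OO$-submodule and
$|P\cap R:[P\cap R,P]|\le3$. So $d(P)\le3$.
\end{proof}

\section{$3$-groups with a small essential subgroup}\label{s:small}

In this section $E$ is a small essential subgroup. Call $x$ \emph{admissible}
for $E$ if $x\in R\setminus[R,N]R'$, and fix such an $x$. It has order $3$ and
$R=\gen{x^N}$. Define $z$, $Y$ and $N_0$ by
$$\begin{array}{llll}
\gen z=[R,N], & Y=\gen z\times C, & N_0=N & \text{if $R$ is abelian;}\\
\gen z=R', & Y=C, & N_0=E & \text{if $R$ is extraspecial.}
\end{array}$$
In both cases $Y$ is abelian, $Y/\gen z$ is cyclic and centralized by $t$, and
$x\notin\Phi(N_0)$. (When $R$ is abelian, $\gen zD$ is a maximal subgroup of
$N$ which avoids $x$.)

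\begin{Lem}\label{cent}
We have $C_S(x)=\gen x\times Y$, $N_S(C_S(x))=N_0$ and
$x^S\cap C_S(x)=x^{N_0}=x\gen z$.
\end{Lem}

\begin{proof}
Put $I=\gen x\times Y$. If $R$ is abelian, then $I=E$. Otherwise $N_N(I)=E$, so
$E$ is self-normalizing in $N_S(I)$. In both cases $N_S(I)=N_0$. As
$C_{N_0}(x)=I$, the group $I$ is self-normalizing in $C_S(x)$, and so
$I=C_S(x)$. Finally, if $x^g\in I$, then $I\le C_S(x^g)=I^g$ and $g\in N_0$.
\end{proof}

\begin{Lem}\label{contain}
$E$ is not properly contained in an essential subgroup $F$ of sectional rank at
most $3$.
\end{Lem}

\begin{proof}
Suppose $E<F$. If $F$ is small, then it is non-abelian and $E/Z(F)$ is a line
in the natural module $F/Z(F)$. Some $L_F$-conjugate of $E$ is then normal in
$N_S(F)$, contrary to $E$ being fully normalized. If $F$ is large, then
$\Omega_1(F)$ is abelian, normal in $S$ and contains $R$. So
$E=C_S(x)=C_S(\Omega_1(F))$ is normal in $S$, contrary to $|N:E|=3$.
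\end{proof}

We call a subgroup $M$ with $N_0\le M\le S$ \emph{good} if $x^M=xB$ for some
subgroup $B$. By Lemma~\ref{cent}, $N_0$ is good. Our aim is to prove that $S$
is good.

Let $M$ be good. Then $B=[M,x]$ is normal in $M$, $x\notin B$, and
$C_B(x)=\gen z$ by Lemma~\ref{cent}. Write $|B|=|M:C_S(x)|=3^n$, and note that
$n=1$ precisely when $M=N_0$.

\begin{Lem}\label{Bmodule}
We can identify $B$ with $\OO/\pi^n\OO$ so that $x$ acts as $\omega$ and $M$
acts by elements of $1+\pi\OO$.
\end{Lem}

\begin{proof}
For $b\in B$ the equation $(xb)^3=1$ reads $b^{x^2}b^xb=1$. The same equation
for $b^{-1}$ gives $bb^xb^{x^2}=1$. Hence $\gen{b,b^x}$ is abelian and
$x$-invariant. Let $B=B_0>\dots>B_n=1$ be an $M$-chief series. Since
$|C_{B/B_j}(x)|\le|C_B(x)|=3$ for all $j$, commutation with $x$ maps
$B_i\setminus B_{i+1}$ into $B_{i+1}\setminus B_{i+2}$ for $i\le n-2$. So
$B=\gen{b,b^x}$ whenever $b\notin B_1$, and $B$ is a cyclic $\OO$-module. As
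$[M,x]=B$ centralizes $B$, the $3$-group $M$ acts $\OO$-linearly.
\end{proof}

Define
$$K=\pi B=[B,M],\qquad M_0=C_S(x)B,\qquad Z/K=Z(M/K).$$
Then $|M:M_0|=3$, and $M_0/K$ is abelian and equals $C_{M/K}(x)$. If $n\ge2$,
put $H=C_M(B/3B)$. If $n=1$, let $H$ be any maximal subgroup of $M$ avoiding
$x$. Put $J=H\cap M_0$. In both cases
\begin{equation}\label{top}
M/B=\gen{xB}\times H/B,\qquad |H:J|=3,\qquad
J/B\cong M_0/\gen xB\cong Y/\gen z\ \text{ is cyclic.}
\end{equation}
If $n\ge2$, each element of $M\setminus H$ acts on $B$ as $1+u\pi$ for a unit
$u$.

\begin{Lem}\label{class2}
We have $K=\gamma_3(M)$. If $M'=B$, then $|M:Z|=9$ and $M_0=\gen xZ$. If
$M'\ne B$, then $M_0/K$ is the only abelian maximal subgroup of $M/K$, and
every element of order $3$ in $M_0$ lies in $\gen xZ$.
\end{Lem}

\begin{proof}
Use bars for images in $M/K$ and take $w\in H\setminus J$. Then $w$ acts with
order at most $3$ on the abelian group $\ov J$, and
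$\ov M{}'=\ov B[\ov J,w]$. As $J/B$ is cyclic,
$[J/B,w]\le\Omega_1(\mho^1(J/B))$. We claim that $w$ centralizes
$\mho^1(\ov J)$. This is clear if $\ov J$ is cyclic. Otherwise
$\ov J=\ov B\times\gen c$ and $[c^3,w]=[c,w]^3=1$. Hence
$M'\le B\mho^1(J)\le Z$, and $K=\gamma_3(M)$.

If $M'=B$, then $\ov M$ has an abelian maximal subgroup and a derived subgroup
of order $3$, so its centre has index $9$. Conversely, two abelian maximal
subgroups would force $|\ov M{}'|=3$. Finally, if $M'\ne B$, then $|J/B|\ge9$
and $\Omega_1(J/B)\le Z/B$.
\end{proof}

\begin{Lem}\label{goodrank}
$M$ has sectional rank at most $3$.
\end{Lem}

\begin{proof}
Suppose $P\le M$ and $d(P)\ge4$. By \eqref{top}, $H/B$ is metacyclic.

Assume that $n=1$ or $P\not\le H$. Then $|P\cap B:[P\cap B,P]|\le3$, so
$d(PB/B)=3$. By Lemma~\ref{known}(i), $PB/B$ contains $\Omega_1(M/B)$ and this
group has order $27$. Thus $P$ contains some $x'\in xB$ and some
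$w\in H\setminus J$. Now $[x',w]\in B\setminus K$ generates the $\OO$-module
$B$. So $B\le P'$ and $d(P)=3$, a contradiction.

Assume that $n=2$ and $P\le H$. Then $B\le Z(P)$, $B\cap\Phi(P)=1$ and
$d(P/B)=2$. So $P$ is the direct product of $B\cong3^2$ and a non-cyclic group.
This is impossible as $S$ has rank at most $3$.

Hence $n\ge3$ and $P\le H$. By Lemma~\ref{known}(i), $H$ has a subgroup of
exponent $3$ and order $3^4$. It cannot lie in $J$, so some $w\in H\setminus J$
has order $3$. Then $(x^{\pm1}w)^3\in C_B(x^{\pm1}w)=\pi^{n-1}B\le\pi^2B$. The
group $\gen{a,b\mid a^3,b^3,(ab)^3,(a^{-1}b)^3}$ is $3^{1+2}_+$, and therefore
$[x,w,x]\in\pi^2B$. This contradicts $[x,w]\in B\setminus\pi B$.
\end{proof}

\begin{Lem}\label{tower}
If $M<S$, then $M'=B$ and $|N_S(M):M|=3$.
\end{Lem}

\begin{proof}
Let $M<P\le S$ with $|P:M|=3$. Then $P$ normalizes $K=\gamma_3(M)$. Suppose
that $P$ normalizes $M_0$. By Lemma~\ref{cent}, $n\ge2$, so $z\in K$ and
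$|M_0:C_S(x)K|=3$. The group $U=\Omega_1(M_0/K)$ has order at most $27$, and so
$|[U,P]|\le9$. As $|x^P|=9|K|$, the class $x^P$ is the full preimage of
$x[U,P]$, and $|[U,P]|=9$. Hence $[U,P]$ contains a coset $cK$ with
$c\in C_S(x)\setminus K$. Then $xc\in x^P\cap C_S(x)=x\gen z$, a contradiction.

Thus $M$ is the stabilizer of $M_0$ in $N_S(M)$, and $M/K$ has more than one
abelian maximal subgroup. By Lemma~\ref{class2}, $M'=B$ and there are exactly
four of them. So $|N_S(M):M|=3$.
\end{proof}

From now on we choose $x$ to be inverted by $t$.

\begin{Prop}\label{Sgood}
$S$ is good, and $t$ extends from $E$ to an involution in $\Aut_\F(S)$. In
particular, $S$ has sectional rank at most $3$.
\end{Prop}

\begin{proof}
Let $M$ be maximal among the good subgroups such that $t$ extends to an
involution in $\Aut_\F(M)$, again called $t$. The group $N_0$ is one such
subgroup. Suppose $M<S$ and put $P=N_S(M)$.

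We first extend $t$ to $P$. If $M=E$, then $P=N$ and this is done in $G$.
Otherwise $N\le M$. For $\psi\in\Hom_\F(M,S)$, the subgroup $E\psi$ is small
essential with normalizer $N\psi$, and $M\psi$ is good with respect to the
admissible element $x\psi$. So Lemma~\ref{tower} applies to every
$\F$-conjugate of $M$. Hence $M$ is fully normalized and $\F$-centric, and
$\Out_S(M)$ is a Sylow subgroup of $\Out_\F(M)$ of order $3$. By
Lemmas~\ref{goodrank} and \ref{contain}, $M$ is not essential, so this Sylow
subgroup is normal. Therefore $t$ extends to an element of $\Aut_\F(P)$, which
we may take to be a $2$-element. It is an involution by Lemma~\ref{known}(iv).

By Lemma~\ref{tower}, $B=M'$, so $B$ and $Z$ are normalized by $P\gen t$. By
Lemma~\ref{class2}, $Z/B\cong M_0/\gen xB\cong Y/\gen z$, and so $t$
centralizes $Z/B$. Let $U=\gen{x^P}B/B\le\Omega_1(Z(M/B))$. This is a cyclic
$\mathbb F_3[P/M]$-module, hence uniserial of dimension at most $3$. Suppose
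the dimension is $3$. Since $|M:Z|=9$, the socle $[U,P,P]$ lies in $Z/B$. But
if $t$ acts on $P/M$ as $\varepsilon=\pm1$, then it acts on $[U,P,P]$ as
$(-1)\varepsilon^2=-1$, a contradiction. So $|[U,P]|\le3$. As $|x^P|=3|B|$, the
class $x^P$ is the full preimage of $x[U,P]$. Thus $P$ is good, contrary to the
choice of $M$.
\end{proof}

\section{Fusion systems on $3$-groups of sectional rank at most three}

Here we prove Theorem~\ref{General}. Assume that $S$ has sectional rank at most
$3$ and that there are at least two essential subgroups. By
Proposition~\ref{large}, one of them, say $E$, is small. We use the notation of
Section~\ref{s:small} with $M=S$. For each essential subgroup $F$ of type II we
regard $t_F$ as an involution in $\Aut_\F(S)$, using Proposition~\ref{large} or
\ref{Sgood}.

\begin{Lem}\label{invariant}
The group $B$ does not depend on $E$ or $x$ and is $\Aut_\F(S)$-invariant. The
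same holds for $H$ and $J$ if $n\ge2$, and then $Z\le J$. If $n=1$, then $S'=B$
and we may take $J=Z(S)$.
\end{Lem}

\begin{proof}
Let $x_1$ be admissible for a small essential subgroup. Some $S$-conjugate of
$x_1$ is inverted by the corresponding involution, so $x_1^S=x_1B_1$ for a
subgroup $B_1$. Both $B$ and $B_1$ lie in $S'$ and contain $K=\gamma_3(S)$ with
index $3$. So they are equal if $S'=B$. Otherwise Lemma~\ref{class2} shows
that $M_0$ is the same for $x$ and $x_1$, and that $x_1\in\gen xZ$. Again
$B_1=B$. As $\Aut_\F(S)$ permutes the admissible elements, it normalizes $B$.

Let $n\ge2$. Then $H$ is determined by $B$. The three subgroups lemma gives
$[B,Z]\le[Z,S,S]\le3B$, so $Z\le H\cap M_0=J$. By Lemma~\ref{class2}, either
$J=Z$ or $M_0$ is characteristic in $S$. This proves the claim about $J$.

Let $n=1$. Then $S$ has class $2$, so all essential subgroups are small. Also
$R\le\gen xB$ has order $9$, so $E=C_S(x)$ is an abelian maximal subgroup of
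$S$. The same holds for a second essential subgroup. Hence $S'=B$ and
$|S:Z(S)|=9$, and we may choose $H$ to contain $Z(S)$.
\end{proof}

Suppose there is a large essential subgroup $F$. Then $S$ has class at least
$3$, so $n\ge2$ and $\gen{x^S}=\gen xB$ is non-abelian. As $\Omega_1(F)$ is
abelian and normal in $S$, we have
\begin{equation}\label{xnotin}
S=F\rtimes\gen x .
\end{equation}

\begin{Lem}\label{wreath}
Suppose that there is an essential subgroup $F$ of type I. Then either
$S=\hyp(\F)$ has maximal class and order $3^4$, or
Theorem~\ref{Main}\textup{(ii)} holds.
\end{Lem}

\begin{proof}
Write $|F|=3^{3k}$ and $W=\Omega_1(F)$. The group $\hyp(\F)$ contains
$F=[F,Q_F]$ and $x$, so it equals $S$. This settles the case $k=1$. Let
$k\ge2$.

By \eqref{xnotin}, $Y\cong C_F(x)$, and this group is cyclic because
$|C_W(x)|=3$. Since $B$ has rank at most $2$, it does not contain
$W\le\Phi(F)$. Hence $|Y|=|F:B|\ge9$. So $R$ is extraspecial,
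$Z(E)=Y=C_F(x)$, and $t$ centralizes $\gen z=C_W(x)$. As $t$ inverts $x$, its
eigenvalues on $W$ are $1,-1,1$. By Lemma~\ref{chief} the same holds on each
factor $\mho^i(F)/\mho^{i+1}(F)$. If $F'\ne1$, commutation gives an isomorphism
from $\bigwedge^2(F/\Phi(F))$ to one of these factors. But the eigenvalues on
the exterior square are $-1,-1,1$. Therefore $F$ is abelian.

Put $\Gamma=\Aut_\F(F)$. No automorphism of $13{:}3$ inverts its quotient of
order $3$, so $Q_F\cong2^2$. The three eigenspaces of $Q_F$ on $F$ are cyclic
of order $3^k$ and are permuted transitively by $x$. Thus
$S\cong C_{3^k}\wr C_3$, and $\Gamma$ is monomial with respect to a basis
$e,e^x,e^{x^2}$. As $O_3(\Gamma)=1$, its diagonal matrices have entries $\pm1$,
and they include the group $Q_F$ of even sign changes. The involution $t$
inverts $x$, so up to sign it is the matrix of a transposition. The sign is $+$
because $t$ centralizes $z$. Hence $\Gamma$ is the Weyl group $W(D_3)$ or
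$W(B_3)$.

We claim that $k$ and $\Gamma$ determine $\F$. By \eqref{xnotin} and
Gasch\"utz's theorem, $F\rtimes\Gamma$ is a model for $N_\F(F)$, and this
determines $\Aut_\F(S)$ and $L_F$. Every small essential subgroup has the form
$N_S(C_S(x_1))$ with $x_1\in S\setminus F$ of order $3$. The subgroups
$\gen{x_1}$ are all conjugate in the wreath product, so the small essential
subgroups are exactly the $S$-conjugates of $E$. Finally, $L_E$ centralizes
$Z(E)=Z(S)$. As $R=\Omega_1(E)$, the group $C_{\Aut(E)}(Z(E))$ embeds in
$C_{\Aut(R)}(R')\cong3^2{:}\SL_2(3)$, and so it equals $L_E$. The claim follows
from Alperin's theorem.

Now let $v_3(q-1)=k$. In $\SL_4(q)$ and in $\Sp_6(q)$, the Sylow $3$-subgroup
$F$ of the split torus has index $3$ in a Sylow $3$-subgroup of rank $3$. It is
essential of type I, with automizer of order $24$ and $48$ respectively. It is
not normal in the fusion system, since a permutation matrix of order $3$ is
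conjugate into the torus. So there is a second essential subgroup, and the two
groups realize the two possibilities for $\Gamma$.
\end{proof}

In the first case of Lemma~\ref{wreath}, Theorem~\ref{General} holds with
$Z_0=1$. So assume from now on that all essential subgroups have type II. Let
$\Delta$ be the centralizer in $\Aut_\F(S)$ of $\Omega_1(J/B)$; it has index at
most $2$. Let $\Gamma$ be a complement to $\Inn(S)$ in $\Delta$, and note that
$\Gamma$ centralizes $J/B$. Set
$$T=[S,\Gamma],\qquad Z_0=C_{Z(S)}(\Gamma).$$
These groups do not depend on the choice of $\Gamma$ and are
$\Aut_\F(S)$-invariant.

\begin{Lem}\label{Tmax}
For every essential subgroup $F$ we have $t_F\in\Delta$ and $R_F\le T$. The
group $T$ has maximal class, and $S/T$ has a cyclic subgroup of index at most
$3$.
\end{Lem}

\begin{proof}
If $F$ is small, then $t_F\in\Delta$ by \eqref{top} and
Lemma~\ref{invariant}. Let $F$ be large. Then $S=R_FD_F$ and $[S,t_F]=R_F$. The
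cyclic maximal subgroup $C_F$ of $D_F$ centralizes $R_F/\Phi(R_F)$, so
$S/\Phi(R_F)$ has class $2$ and $K\le\Phi(R_F)$. By \eqref{xnotin} and
Lemma~\ref{sections}(i), $[R_F,x]$ has index $3$ in $R_F$. It lies in $B$ but
not in $K$. Since $[J,x]\le K$, we get $R_F\not\le J$, and so
$R_F\cap J=[R_F,x]\le B$. Thus $t_F$ centralizes $J/B$. In both cases $t_F$ is
conjugate into $\Gamma$, and $R_F\le T$.

In particular $\gen xB\le T$, and \eqref{top} gives the statement about $S/T$.
We claim that $T/B$ is abelian. We may suppose $S/B$ is not. Then $n\ge2$ and
$H/J$ acts faithfully on the cyclic group $J/B$. So $\Gamma$ centralizes $H/J$,
and therefore $H/B$. Hence $T=[S,\Gamma]$ centralizes $H/B$, and
$T/B\le Z(S/B)$.

As $T=[T,\Gamma]$, the claim gives $C_{T/B}(\Gamma)=1$, so $T\cap J=B$.
Therefore $C_T(x)\le T\cap\gen xJ=\gen xB$, and $C_T(x)=\gen{x,z}$ has order
$9$. If $|T|=9$, then $n=1$ and $C_S(T)$ is the only essential subgroup, which
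is excluded. So $T$ has maximal class by Lemma~\ref{known}(v).
\end{proof}

\begin{Lem}\label{Z0}
$Z_0$ is normal in $\F$, it is centralized by every $L_F$, and its centralizer
in $\Aut_\F(S)$ is $\Delta$.
\end{Lem}

\begin{proof}
For each essential subgroup $F$ we have $Z_0\le C_F(t_F)=C_F(Q_F)$. As $L_F$ is
generated by $\Aut_S(F)$ and the automorphisms induced by $Q_F$, the first two
statements follow. Suppose $\Delta\ne\Aut_\F(S)$, so that $J>B$. We have
$Z(S)\le J$ and $Z_0B=Z(S)B$. It therefore suffices to show that
$Z(S)\not\le B$. This is clear if $n=1$, so let $n\ge2$.

Since $t\in\Delta$ inverts $S/H$, there is a $2$-element
$\alpha\in\Aut_\F(S)\setminus\Delta$ which centralizes $S/H$. It inverts $J/B$
and acts on $H/J$ as some $\varepsilon=\pm1$. Take $w\in H\setminus J$. Then
$\alpha$ acts on $B/K=\gen{[x,w]K}$ as $\varepsilon$. Indeed, if $S'=B$, then
$B/K\cong\bigwedge^2(S/J)$, and otherwise $x\alpha\in xZ$ by
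Lemma~\ref{class2}. Commutation with $S/H$ now shows that $\alpha$ acts as
$\varepsilon$ on every factor $\pi^iB/\pi^{i+1}B$.

If $\varepsilon=-1$, then $\alpha$ induces a fixed-point-free involution on
$H$, so $H$ is abelian. Then $Z(S)=C_H(x)$ has order $|Y|=3|J:B|>|C_B(x)|$, as
required.

If $\varepsilon=1$, then $\alpha$ centralizes $S/J$ and $B$. So
$I=[S,\alpha]=[J,\alpha]$ is a non-trivial normal subgroup of $S$ which
centralizes $B$. As $I/(I\cap B)$ is cyclic, $I$ is abelian. Hence
$I\cap B\le C_I(\alpha)=1$, and $I\cap Z(S)\not\le B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{General}]
By Lemmas~\ref{wreath}, \ref{Tmax} and \ref{Z0}, it remains to show that
$\hyp(C_\F(Z_0))=T$. Clearly this group contains $T$. As $\Aut_\F(S)$ permutes
the groups $L_F$, each morphism in $\F$ is a composite of restrictions of
elements of these groups, followed by one element of $\Aut_\F(S)$. If the
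morphism lies in $C_\F(Z_0)$, we can take this last element in $\Delta$, by
Lemma~\ref{Z0}. Since $[F,Q_F]=R_F\le T$ and $[S,\Gamma]=T$, each morphism in
$C_\F(Z_0)$ agrees modulo $T$ with conjugation by an element of $S$. So
$[P,\alpha]\le T$ for every $3'$-automorphism $\alpha$ in $C_\F(Z_0)$ of a
subgroup $P$.
\end{proof}

\section{Fusion systems on $3$-groups of rank three}

We now assume that $O_3(\F)=1$ and that $S$ has sectional rank at least $4$,
and we seek a contradiction. Only the notation of Section~\ref{s:ess} is
retained. By Propositions~\ref{large} and \ref{Sgood},
\begin{equation}\label{nonab}
\begin{array}{c}
\text{an essential subgroup $F$ of sectional rank at most $3$}\\
\text{is large of type II, and $R_F$ is non-abelian.}
\end{array}
\end{equation}

\begin{Lem}\label{wedge}
Let $K\le S$ have exponent $3$, and suppose $K'\le V\le Z(K)$ with $|V|=9$.
Then $|K/V|\le9$.
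\end{Lem}

\begin{proof}
Otherwise we may assume $|K/V|=27$. The commutator map $\bigwedge^2(K/V)\to V$
has a non-zero kernel, and every element of $\bigwedge^2(K/V)$ is decomposable.
So $K$ has rank at least $4$.
\end{proof}

Put $Z=\Omega_1(Z(S))$.

\begin{Lem}\label{centre9}
Every essential subgroup $E$ satisfies $|\Omega_1(Z(E))|\le9$.
\end{Lem}

\begin{proof}
Otherwise $\Omega_1(E)=\Omega_1(Z(E))$ has order $27$, and $E$ has sectional
rank $3$ by Lemma~\ref{known}(i). By \eqref{nonab}, $E$ is the unique large
essential subgroup, and $\Omega_1(E)=R_m\times\Omega_1(C)$. Hence $|Z|=9$, and
$\Omega_1(C)=C_{\Omega_1(E)}(L_E)\le Z$ is $\Aut_\F(S)$-invariant. By the
uniqueness of $E$, any other essential subgroup $F$ has $\Omega_1(Z(F))=Z$, so
that $L_F$ centralizes $Z$. Thus $1\ne\Omega_1(C)\le O_3(\F)$, a contradiction.
\end{proof}

As $Z$ is not normal in $\F$, we can fix an essential subgroup $E$ such that
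$L_E$ does not normalize $Z$. Put $V=\Omega_1(Z(E))$. By Lemma~\ref{centre9},
$|V|=9$, $|Z|=3$ and $L_E$ induces $\SL_2(3)$ on $V$.

\begin{Lem}\label{Astruct}
We have $\ov L_E\cong\SL_2(3)$, $V=\Omega_1(Z_2(S))$ and $E=C_S(V)$. Moreover,
$E$ has a characteristic elementary abelian subgroup $A>V$ of order $27$, and
$E/C_E(A)\cong\Hom(A/V,V)$.
\end{Lem}

\begin{proof}
If $\Omega_1(E)=V$, then $E$ has sectional rank $2$ by Lemma~\ref{known}(i).
Then $|S:E|=3$ by \eqref{nonab}, and $S$ has sectional rank at most $3$, a
contradiction. So by Lemma~\ref{known}(ii), $E$ has a normal elementary abelian
subgroup $A>V$, necessarily of order $27$.

Let $A$ be any such subgroup, and put $K=\gen{A^{\Aut(E)}}$. Then $[K,E]\le V$,
so $K$ has exponent $3$. By Lemma~\ref{wedge}, $|K'|\le3$. As $V$ is
irreducible, $K'=1$ and $K=A$. The group $E/C_E(A)$ is a non-zero submodule of
the irreducible module $\Hom(A/V,V)$, so the two are equal and $[A,E]=V$. A
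$3'$-element of $C_{L_E}(V)$ centralizes $A$, and is trivial by
Lemma~\ref{known}(iv). Hence $C_{L_E}(V)=\Inn(E)$, $\ov L_E\cong\SL_2(3)$ and
$E=C_N(V)$.

Let $g\in Z_2(N)$ have order $3$. It centralizes $N'\ge V$, so $g\in E$. Also
$[g,E]\le\Omega_1(Z(N))=Z$. If $g\notin V$, the previous paragraph applied to
$V\gen g$ gives $[g,E]=V$, which is false. So $V=\Omega_1(Z_2(N))$. Thus $E$ is
characteristic in $N$, and $N=S$.
\end{proof}

It follows that $A$ is characteristic in $S$, and that $L_F$ centralizes $Z$
for every essential subgroup $F\ne E$. Put $E_0=C_E(A)=C_S(A)$. Then
$\Omega_1(E_0)=A\le Z(E_0)$. Let $G^*$ be a model for $N_\F(E)$ containing $G$.
By Lemma~\ref{known}(iii),
\begin{equation}\label{factors}
\text{every $G^*$-chief factor of $E_0$ is isomorphic to $V$ or to $A/V$.}
\end{equation}
So all $G$-chief factors of $E$ are trivial or natural, and $C=C_E(t)\le E_0$.
As $\Omega_1(C)=C_A(t)$ has order $3$, $C$ is cyclic.

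\begin{Lem}\label{det}
Every element of $\Aut_\F(S)$ has determinant $1$ on $A$.
\end{Lem}

\begin{proof}
Otherwise some $2$-element $\alpha\in N_{G^*}(S)$ has determinant $-1$ on $A$.

Suppose $\alpha$ inverts $A/V$. It normalizes $Z$ and has determinant $1$ on
$V$, so it acts on $V$ as $\pm1$. Replacing it by the $2$-part of $\alpha t$ if
necessary, we may assume it inverts $V$. Then $C_{E_0}(\alpha)=1$ by
\eqref{factors}, and $\alpha$ centralizes $E/E_0\cong\Hom(A/V,V)$. So
$V\times C_E(\alpha)$ is elementary abelian of order $3^4$, a contradiction.

Hence $\alpha$ centralizes $A/V$ and has determinant $-1$ on $V$. Every
$G\gen\alpha$-chief factor of $E$ is now trivial or isomorphic to $V$, and
those in $R/R'$ are isomorphic to $V$. The composition factors of $V\otimes V$
are the non-trivial module $\bigwedge^2V$ and a module of dimension $3$. As
$R'/\gamma_3(R)$ is an image of $R/R'\otimes R/R'$, we deduce that $R$ is
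abelian. It is inverted by $t$, so its rank is even and hence is $2$. Then
$E=RC$ has sectional rank at most $3$, contrary to \eqref{nonab}.
\end{proof}

\begin{Lem}\label{torus}
$S$ has a normal subgroup $T\cong\OO/9\OO$ with $3T=V$, on which $E$ acts by
scalars and each element of $S\setminus E$ acts as $\lambda\omega^{\pm1}$ for a
scalar $\lambda\equiv1\pmod3$.
\end{Lem}

\begin{proof}
Suppose $E_0=A$. Then $|E|=3^5$ and $V\le\Phi(E)$, so $E$ has sectional rank at
most $3$. By \eqref{nonab} and Lemma~\ref{typeII}(ii), $R'$ is a normal
subgroup of $G$ of order $3$. There is no such subgroup, as it would lie in
$V$. Hence $E_0>A$.

Put $\Omega=\Omega_2(E_0)$. Cubing identifies $\Omega/A$ with a non-zero
$G$-submodule of $A$, which must contain $V$. Let $W/A$ correspond to $V$. Then
$W'$ is normal in $G$ of order at most $3$, so $W$ is abelian. Thus
$W=T\times\Omega_1(C)$, where $T=[W,t]\cong C_9\times C_9$ is $QD$-invariant
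and $\mho^1(T)=V$.

The module $\End(V)$ is the direct sum of the scalars and an irreducible module
of dimension $3$. So any $G$-equivariant homomorphism to $\End(V)$ from a
normal subgroup of $G$ in $E$ has scalar image. It is therefore enough to prove
that $[W,E]\le V$. For then $T$ is normal in $G$, $E$ acts on it through
$\Hom(T/V,V)\cong\End(V)$, and Lemma~\ref{sections}(i) completes the proof.

Commutation gives $G$-equivariant homomorphisms
$$\phi:E\to\Hom(W/A,A/V),\qquad \psi:E\to\Hom(A/V,V),$$
and $\ker\psi=E_0$. Suppose $\phi\ne0$, so that $\phi$ is surjective. The group
$E_0\cap\ker\phi$ acts on $W$ through a homomorphism $\chi$ to
$\Hom(W/A,V)\cong\End(V)$, whose image consists of scalars. For $g,h\in E$ we
have
$$\chi([g,h])=\phi(g)\psi(h)-\phi(h)\psi(g).$$
If $\ker\phi\ne E_0$, take $g\in E_0\setminus\ker\phi$ and $h\notin E_0$. Then
this map has rank $1$, which is impossible. So $\ker\phi=E_0$. Choose $g,h$
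generating $E$ modulo $E_0$. Then $\chi([g,h])$ is a non-zero scalar $\mu$.

Since $t$ centralizes $\End(V)$, we have $\chi(C)=\chi(E_0)\ne0$. So $C$
contains an element $c$ of order $9$. Now $\Omega=W\gen c$, $\Omega/A\cong A$,
and $\Omega/V$ is abelian because $c\in\ker\phi$. The group $E_0$ centralizes
$\Omega/A$ and $W/V$, so it acts on $\Omega/V$ through
$\Hom(\Omega/W,A/V)\cong\mathbb F_3$. Here $[g,h]$ acts as
$$\psi(g)\phi(h)-\psi(h)\phi(g)=-\operatorname{tr}\chi([g,h])=-2\mu\ne0.$$
As $t$ centralizes $\Hom(\Omega/W,A/V)$, some element of $C$ also has non-zero
image there. That element does not centralize $c$, although $C$ is cyclic. This
contradiction shows that $\phi=0$.
\end{proof}

\begin{Prop}\label{Anormal}
$A$ is normal in $\F$.
\end{Prop}

\begin{proof}
Otherwise choose an essential subgroup $F$ of maximal order such that $A$ is
not an $L_F$-invariant subgroup of $F$. Then $F\ne E$, so $L=L_F$ centralizes
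$Z$. Since $[F,V]\le Z$, the group $V$ normalizes $F$ and centralizes $F/Z$ and
$Z$. Hence $V\le F$, and so $A\le N_S(F)$.

Suppose for the moment that $\ov L_F\cong\SL_2(3)$. Then $t_F$ extends to
$N_S(F)$. By Alperin's theorem the extension is a composite of restrictions of
elements of $\Aut_\F(S)$ and of groups $L_{F_1}$ with $|F_1|>|F|$. All of these
normalize $A$, and $L_{F_1}$ is generated by $3$-elements. So Lemma~\ref{det}
gives:
\begin{equation}\label{detone}
\text{the extension of $t_F$ to $N_S(F)$ normalizes $A$ and has determinant $1$
on $A$.}
\end{equation}

Assume first that $L$ normalizes $V$. Then $L$ acts on $V$ as a $3$-group. As
$A$ centralizes $F/V$ and $V$, we have $A\le F$. The group $K=\gen{A^L}>A$
centralizes $V$ and satisfies $[K,F]\le V$. So it has exponent $3$, and
$|K/V|=9$ by Lemma~\ref{wedge}. As $L$ moves $A/V$ and $\Aut_S(F)$ does not,
$L$ induces $\SL_2(3)$ on $K/V$. By Lemma~\ref{known}(iv) the kernel is a
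$3$-group, so $\ov L_F\cong\SL_2(3)$. Now $t_F$ centralizes $V$ and inverts
$A/V$, contrary to \eqref{detone}.

Hence $K=\gen{V^L}>V$. By Lemma~\ref{centre9}, $F\not\le E$, so
$Z=[V,F]\le\Phi(F)$. Suppose $T\le F$. Then $K$ is generated by cubes which
have order $3$. As $S/E_0\le\GL_3(3)$ has exponent $3$, these lie in
$\Omega_1(E_0)=A$. So $K=A$, contrary to the choice of $F$.

By Lemma~\ref{torus}, $F\cap T=\pi^iT$ with $i\in\{1,2\}$. Take
$w\in\pi^{i-1}T\setminus\pi^iT$. Then $[F,w]\le\pi^iT$, so
$w\in N_S(F)\setminus F$. As $\pi^{i+1}T\le F'$, the element $w$ induces a
transvection on $F/\Phi(F)$. By Lemma~\ref{linear}(ii),
$\ov L_F\cong\SL_2(3)$, and $F/\Phi(F)$ has just one non-trivial composition
factor. The normal closure in $L$ of conjugation by $w$ contains the
automorphisms induced by $Q_F$.

If $i=1$, then $V\le F'$, so $K\le F'\le S'\le C_S(T)$. Thus $w$ centralizes
$K$, and hence so does $Q_F$. But then $L$ normalizes $V$, a contradiction.

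So $i=2$, $F\cap T=V$ and $[\Phi(F),w]\le V\cap\Phi(F)=Z$. Hence $Q_F$
centralizes $\Phi(F)$. It follows that $|R_F/R_F'|=9$ and $R_F'\le Z(R_F)$.
Choose $v\in[R_F,w]\setminus\Phi(F)$. Then $v\in V\cap R_F$ and
$R_F'=[v,R_F]\le Z$. Therefore $R_FZ$ is an $L$-invariant subgroup of order
$27$ which contains $V$. It is not $A$, so $A\cap R_FZ=V$. The extension of
$t_F$ centralizes $N_S(F)/F$ and $F/R_F$, and hence it centralizes $A/V$. It
also centralizes $Z$ and inverts $V/Z$. This contradicts \eqref{detone}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Proposition~\ref{Anormal} contradicts $O_3(\F)=1$, so $S$ has sectional rank at
most $3$. There are at least two essential subgroups, since otherwise $S$ or
the unique essential subgroup is normal in $\F$. Now Theorem~\ref{General}
applies, and $Z_0\le O_3(\F)=1$.
\end{proof}

\end{document}
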